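\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\DD}{\mathbb{D}}

\begin{document}
\title{Splitting symplectic fillings of lens spaces with planar open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christian--Li and Etnyre--Roy showed that the symplectic fillings of a virtually overtwisted lens space all arise by Weinstein 2-handle attachment from fillings of connected sums of universally tight lens spaces. We give a short proof which does not use Menke's JSJ decomposition. Wendl's theorem presents the filling as a planar Lefschetz fibration. We cap off one boundary component of the fiber, and transversality then gives an arc in the base along which the fibration splits.
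\end{abstract}
\maketitle

\section{Introduction and statement of results}

A contact 3-manifold which is assembled from simpler pieces may or may not pass this structure on to its symplectic fillings. Eliashberg \cite{Eli90} proved that connected sums do, using holomorphic discs. Menke's JSJ decomposition \cite{CM18} proves the same for manifolds containing a mixed torus, using holomorphic annuli, and the classification of fillings of virtually overtwisted lens spaces \cite{CL20,ER21} rests on it. Here we obtain the splitting needed for lens spaces by surface topology. Our only input from holomorphic curve theory is Wendl's theorem, which we now recall.

Let $P$ be a compact oriented surface with boundary, and $\Mod(P)$ its mapping class group relative to $\partial P$. Products in $\Mod(P)$ are read from left to right, and $\tau_c$ is the right-handed Dehn twist about $c$. We write $M(P,\phi)$ for the contact manifold supported by the open book $(P,\phi)$. A \emph{positive factorization} of $\phi$ is a list $F=(c_1,\ldots,c_N)$ of homologically nontrivial simple closed curves for which $\tau_F:=\tau_{c_1}\cdots\tau_{c_N}$ equals $\phi$. The Lefschetz fibration $W(P,F)$ over the disc $\DD$ with these vanishing cycles is a Stein filling of $M(P,\phi)$.

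\begin{theorem}[{\cite{Wen10}, \cite[\S1.2]{LVW20}}]\label{thm:wendl}
Let $P$ be planar. Every exact filling of $M(P,\phi)$ is deformation equivalent to a Lefschetz fibration $W(P,F)$ inducing the given open book, where $F$ is a positive factorization of $\phi$. Every strong filling is deformation equivalent to a blow-up of such a fibration.
\end{theorem}

Fillings are always considered up to deformation. This means symplectic deformation for strong fillings and Liouville deformation for exact ones, so equivalent exact fillings have symplectomorphic completions. The reference \cite{LVW20} is needed only to know that the deformation is Liouville in the exact case.

\subsection{Planar open books}
Let $P$ be a disc with holes. Suppose that two disjoint arcs $a_1,a_2$ with ends on the outer boundary cut $P$ into three pieces,
\begin{equation}\label{eq:page}
P=Q_1\cup_{a_1}A\cup_{a_2}Q_2,
\end{equation}
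and that the middle piece $A$ contains exactly one hole, with boundary circle $z$. See Figure~\ref{fig:page}. Put $P_1=Q_1\cup A$ and $P_2=A\cup Q_2$. Mapping classes of $P_1$ and $P_2$ extend to $P$ by the identity.

\begin{theorem}\label{thm:split}
Let $\phi_1\in\Mod(P_1)$ and $\phi_2\in\Mod(P_2)$, and let $W$ be an exact filling of $M(P,\phi_1\phi_2)$. Then there is an integer $t$ such that:
\begin{itemize}
\item $\psi_1=\phi_1\tau_z^{-t}\in\Mod(P_1)$ and $\psi_2=\tau_z^{t}\phi_2\in\Mod(P_2)$ have positive factorizations;
\item $W$ results from attaching one Weinstein 2-handle to a boundary connected sum $W_1\natural W_2$, where $W_i$ is a Stein filling of $M(P_i,\psi_i)$.
\end{itemize}
The attaching knot depends only on $\psi_1$ and $\psi_2$.
\end{theorem}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0) rectangle (6,2);
\draw[dashed] (2,0)--(2,2) (4,0)--(4,2);
\draw (3,1.25) circle (0.35);
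\foreach \x in {0.65,1.35,4.65,5.35} {\draw (\x,1.25) circle (0.18);}
\node at (3,1.25) {$z$};
\node at (1,0.45) {$Q_1$}; \node at (3,0.45) {$A$}; \node at (5,0.45) {$Q_2$};
\node[below] at (2,0) {$a_1$}; \node[below] at (4,0) {$a_2$};
\begin{scope}[xshift=7.2cm]
\draw (1.7,2)--(0,2)--(0,0)--(7.5,0)--(7.5,2)--(5.3,2);
\draw (2.3,2)--(2.7,2) (3.3,2)--(3.7,2) (4.3,2)--(4.7,2);
\draw[dashed] (1.2,0)--(1.2,2) (6.3,0)--(6.3,2);
\draw (5.3,2) arc (0:180:1.3) (4.7,2) arc (0:180:0.7);
\draw[red,thick] (5,2) arc (0:180:1);
\fill[white] (4.3,2) arc (0:180:1.3) -- (2.3,2) arc (180:0:0.7) -- cycle;
\draw (4.3,2) arc (0:180:1.3) (3.7,2) arc (0:180:0.7);
\draw[red,thick] (5,2) arc (360:180:0.5) arc (0:180:1) arc (180:360:0.5);
\draw[blue,thick] (6.3,0.4)--(3,0.4) to[out=180,in=270] (1.85,2)
  arc (180:0:1.15) -- (4.15,1.4) to[out=270,in=180] (4.7,0.9) -- (6.3,0.9);
\node at (0.6,1) {$Q_1$}; \node at (6.9,1) {$Q_2$}; \node at (3.3,1) {$D$};
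\node at (1.7,3.1) {$h$}; \node at (5.35,3.1) {$h'$};
\node[red] at (5.15,1.55) {$e$}; \node[blue] at (1.85,0.6) {$\ell$};
\node[below] at (1.2,0) {$a_1$}; \node[below] at (6.3,0) {$a_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: the page $P$. Right: the surface $P'$ used in Lemma~\ref{lem:handle}, with the holes of $Q_1$ and $Q_2$ omitted.}
\label{fig:page}
\end{figure}

\subsection{Lens spaces}
From Theorem~\ref{thm:split} we deduce the main result of Christian--Li, which is also due to Etnyre--Roy. As in their work, the standard $S^3$ is allowed as a universally tight summand.

\begin{theorem}[{\cite[Theorem 1.4]{CL20}, \cite{ER21}}]\label{thm:main}
Let $p>q>0$ be coprime, and let $\xi$ be a tight, virtually overtwisted contact structure on $L(p,q)$. Any exact filling of $(L(p,q),\xi)$ can be built by successively attaching Weinstein 2-handles to an exact filling of a connected sum of universally tight lens spaces. The same holds with ``strong'' in place of ``exact''.
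\end{theorem}

We record the inductive step separately. Let $U\subset S^3$ be the Legendrian unknot with Thurston--Bennequin number $-1$. A \emph{standard meridian} of an oriented Legendrian knot is a small copy of $U$ encircling it, oriented to have linking number $+1$. A \emph{chain} is a Legendrian link $K_1,\ldots,K_n$ in which $K_1$ is obtained from $U$, and each $K_{k+1}$ from a standard meridian of $K_k$, by some number of stabilizations, possibly zero. Legendrian surgery on a chain gives a tight lens space $Y(K_1,\ldots,K_n)$, and the empty chain gives $S^3$. The classification of Giroux \cite{Gir00} and Honda \cite{Hon00} says that every tight contact structure on $L(p,q)$ comes from a chain, and that it is virtually overtwisted exactly when stabilizations of both signs occur.

Suppose that both signs occur. Reversing the orientation of the whole chain exchanges the signs, so we may assume that the first stabilized knot has a positive stabilization. Let $K_j$ be the first knot with a negative stabilization, and let $K_i$ be the last of $K_1,\ldots,K_j$ with a positive one. The case $i=j$ is allowed.

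\begin{proposition}\label{prop:step}
Let $W$ be an exact filling of $Y(K_1,\ldots,K_n)$. For some $k$ with $i\le k\le j$, there are Stein fillings $W_1$ of $Y(K_1,\ldots,K_{k-1})$ and $W_2$ of $Y(K_{k+1},\ldots,K_n)$ such that $W$ results from attaching one Weinstein 2-handle to $W_1\natural W_2$. The attaching knot depends only on the chain and on $k$.
\end{proposition}

Lisca \cite{Lis08} classified the fillings of universally tight lens spaces up to diffeomorphism. In the virtually overtwisted case, Plamenevskaya--Van Horn-Morris \cite{PV10} applied Wendl's theorem to $L(p,1)$, and further families were treated by Kaloti \cite{Kal13} and Fossati \cite{Fos19}. The only proofs of the general case that we know of are those of \cite{CL20,ER21}. They find a mixed torus in a basic slice decomposition, apply Menke's theorem, and identify the possible outcomes by calculating slopes. The proof in \cite{CL20} also uses Eliashberg's theorem and, for strong fillings, Wendl's. Of these three theorems we keep only Wendl's. We need no slope calculations, and no separate case for a knot with stabilizations of both signs. On the other hand, Theorem~\ref{thm:split} requires planarity, so it does not replace Menke's theorem in general.

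Several of our ingredients are borrowed. The open books are those of Sch\"onenberger \cite{Sch07}, with a particular choice of where to stabilize. Lemma~\ref{lem:arc} is a known consequence of \cite{HKM07}, and right-veering is used in this way in \cite{Wan09,Kal13,KL13}. Our bounds on $t$ are a simple case of the twist counting in \cite{PV10}. Lemma~\ref{lem:handle} is a Lefschetz fibration version of the fact that a round symplectic 1-handle is a 1-handle followed by a 2-handle \cite{Avd21}. The step that appears to be new is Lemma~\ref{lem:factor}. Its proof is in the spirit of Stallings' topological treatment of free products \cite{Sta65}, and was suggested by the trees that arise from forgetting a puncture \cite{KLS09}. Orevkov \cite{Ore19} proves a splitting result of a similar kind for quasipositive links.

\section{Proofs}

\subsection{Planar open books}
We use three standard facts, valid for pages of any genus. For the first two see \cite{AO01} and \cite[\S1.2]{GP17}. The third is due to Torisu \cite{Tor00}; see also \cite[Lemma 2.2]{Etn04}.
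\begin{enumerate}
\item[(F1)] Up to Weinstein deformation, $W(P,F)$ is unchanged by cyclic permutation of $F$ and by Hurwitz moves $(c,d)\leftrightarrow(d,\tau_d(c))$, which correspond to changing the vanishing paths. In particular, adjacent disjoint curves may be exchanged. It is also unchanged by stabilization, that is, by attaching a band to $P$ and inserting anywhere in $F$ a curve that runs once over the band.
\item[(F2)] Inserting a homologically nontrivial curve $c\subset P$ into $F$ attaches a Weinstein 2-handle to $W(P,F)$, along the Legendrian realization of $c$ on the corresponding page.
\item[(F3)] A plumbing of two open books supports the contact connected sum. So does their boundary connected sum.
\end{enumerate}
We say that a mapping class \emph{fixes} a properly embedded arc if it does so up to isotopy relative to the endpoints.

\begin{lemma}\label{lem:arc}
If a product $\tau_{c_1}\cdots\tau_{c_N}$ of right-handed twists about arbitrary simple closed curves fixes an arc $a$, then each $c_r$ can be isotoped off $a$.
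\end{lemma}
\begin{proof}
Isotopy classes of arcs with the same endpoints as $a$ are totally ordered by the relation of lying to the right at the initial point, and a right-handed twist moves every arc weakly to the right \cite[\S2]{HKM07}. The sequence $a\le\tau_{c_1}(a)\le\tau_{c_2}(\tau_{c_1}(a))\le\cdots$ ends at $a$, so it is constant. Hence each $\tau_{c_r}$ fixes $a$. A Dehn twist moves every arc that meets its curve essentially, as one sees by applying \cite[Proposition 3.2]{FM12} in the double of the surface.
\end{proof}

In the next two lemmas $P$ is decomposed as in \eqref{eq:page}.

\begin{lemma}\label{lem:factor}
Let $\phi_i\in\Mod(P_i)$. Every positive factorization $F$ of $\phi_1\phi_2$ is Hurwitz equivalent to a concatenation $F_1F_2$ in which the curves of $F_i$ lie in $P_i$. Moreover, for some integer $t$ we have $\tau_{F_1}=\phi_1\tau_z^{-t}$ in $\Mod(P_1)$ and $\tau_{F_2}=\tau_z^t\phi_2$ in $\Mod(P_2)$.
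\end{lemma}
\begin{proof}
Consider $W(P,F)\to\DD$, with reference fiber over $w_0\in\partial\DD$. A second point $w_1$ divides $\partial\DD$ into an interval $I_1$ from $w_0$ to $w_1$ and an interval $I_2$ from $w_1$ to $w_0$. Since the total monodromy is $\phi_1\phi_2$, we may identify the fiber over $w_1$ with $P$ so that transport along $I_i$ is a representative of $\phi_i$ supported in $P_i$.

Cap off $z$ with a disc in every fiber. This gives a smooth Lefschetz fibration $\widehat W\to\DD$ with fiber $\widehat P$, and the centers of the discs form a section $\sigma$. The annulus $A$ becomes a rectangle with left side $a_1$ and right side $a_2$. Let $a$ be the parallel arc through the center of the capping disc. The arcs below may slide their ends along the top and bottom of this rectangle, which is a contractible choice.

\emph{A family of arcs over $\partial\DD$.} For $w\in\partial\DD$ we define an arc $\alpha_w$ in the fiber of $\widehat W$ over $w$. Put $\alpha_{w_0}=a$ and $\alpha_{w_1}=a$. Along $I_1$, slide $a$ across the rectangle to $a_2$, transport it, and slide it back to $a$. This makes sense because $\phi_1$ is the identity on $a_2$. Along $I_2$, do the same with $a_1$. Then $\sigma(w)$ lies to the left of $\alpha_w$ over the interior of $I_1$ and to the right of $\alpha_w$ over the interior of $I_2$. It crosses transversely at $w_0$ and $w_1$.

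\emph{The family extends over $\DD$.} In $\widehat P$ the arcs $a_1,a,a_2$ are parallel, so both $\phi_1$ and $\phi_2$ fix $a$. By Lemma~\ref{lem:arc}, every vanishing cycle of $\widehat W$ can be isotoped off $a$. Building $\widehat W$ from these representatives, we find a fiberwise embedded copy of $a\times\DD$ which misses the critical points and equals $a$ over $w_0$. Its restriction to $\partial\DD$ is homotopic to the family $\alpha_w$. Indeed, once $\partial\DD$ is cut at $w_0$, the two families are paths with the same ends in the space of embedded arcs in $\widehat P$, and the components of this space are contractible \cite{Gra73}. Inserting the homotopy over a collar of $\partial\DD$ extends $\alpha_w$ to all $w\in\DD$.

\emph{Cutting the base.} Perturb the family over the interior of $\DD$ so that the hypersurface $\bigcup_w\alpha_w$ is transverse to $\sigma$, and misses $\sigma$ in the singular fibers. Then
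\[
\{w\in\DD : \sigma(w)\in\alpha_w\}
\]
is a compact 1-manifold with boundary $\{w_0,w_1\}$. It therefore contains an arc $\eta$ from $w_0$ to $w_1$. This arc cuts $\DD$ into discs $\DD_1,\DD_2$ with $\partial\DD_i=I_i\cup\eta$.

Over $\partial\DD_1$ the point $\sigma(w)$ is always on $\alpha_w$ or to its left. Pushing the arcs slightly to the right gives a closed family over $\partial\DD_1$ which misses $\sigma$. Its member over $w_0$ is isotopic to $a_2$ in the complement of $\sigma(w_0)$. Hence the monodromy of the \emph{uncapped} fibration around $\partial\DD_1$ fixes $a_2$. In the same way, the monodromy around $\partial\DD_2$ fixes $a_1$.

Choose vanishing paths from $w_0$ inside $\DD_1$ and inside $\DD_2$. They give a factorization $G_1G_2$, Hurwitz equivalent to $F$, in which $\tau_{G_1}$ fixes $a_2$ and $\tau_{G_2}$ fixes $a_1$. By Lemma~\ref{lem:arc}, each curve of $G_1$ lies in $P_1$ or $Q_2$, and each curve of $G_2$ lies in $Q_1$ or $P_2$. Exchanging disjoint curves, we arrange $G_1G_2$ into four blocks lying in $P_1,Q_2,Q_1,P_2$, in this order. Exchanging the two middle blocks produces $F_1F_2$.

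\emph{The two products.} The class $\tau_{F_1}^{-1}\phi_1=\tau_{F_2}\phi_2^{-1}$ has one representative supported in $P_1$ and another supported in $P_2$. So it fixes $a_1$, $a_2$, and a system of disjoint arcs in $Q_1$ and $Q_2$ joining their holes to the outer boundary. These arcs cut $P$ into two discs and the annulus $A$, so the class is $\tau_z^t$ for some $t$. This gives both equalities in $\Mod(P)$. Filling in the holes of $Q_2$, or of $Q_1$, gives them in $\Mod(P_1)$ and $\Mod(P_2)$.
\end{proof}

\begin{lemma}\label{lem:handle}
Let $F_i$ be a positive factorization of $\psi_i\in\Mod(P_i)$. Then $W(P,F_1F_2)$ results from attaching one Weinstein 2-handle to a Stein filling of $M(P_1,\psi_1)\#M(P_2,\psi_2)$, along a knot which depends only on $\psi_1$ and $\psi_2$.
\end{lemma}
\begin{proof}
Write $A$ as a disc $D$ together with a band $h$, and attach a new band $h'$ to $D$, so that the arcs $a_i$ and the feet of the bands occur along $\partial D$ in the order
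\[
a_1,\quad h_-,\quad h'_-,\quad h_+,\quad h'_+,\quad a_2.
\]
See Figure~\ref{fig:page}. Put $P'=P\cup h'$ and $P_2'=D\cup h'\cup Q_2$. Regard $D$ as a square whose consecutive sides contain $a_1\cup h_-$, then $h'_-$, then $h_+$, then $h'_+\cup a_2$. This exhibits $P'$ as a plumbing of $P_1$ and $P_2'$ along $D$.

Let $e$ be the simple closed curve formed by the cores of $h$ and $h'$ and two disjoint chords of $D$, one from $h_-$ to $h'_-$ and one from $h_+$ to $h'_+$. We claim that, for a suitable sign $\epsilon$, the twist $\tau_e^\epsilon$ carries $P_2$ to $P_2'$ up to isotopy.

To see this, orient each band from its $-$ foot to its $+$ foot, and record paths in $D\cup h\cup h'$ with ends in $D$ as words in $h,h'$. Let $\ell$ be the arc which starts on $a_2$, runs over $h$ on the side of the core away from $z$, and returns to $a_2$. It meets $e$ exactly once, on the chord from $h_+$ to $h'_+$, after it has traversed $h$. From this point, one of the two ways around $e$ reads $h^{-1}h'$. So for one sign $\epsilon$ the arc $\tau_e^\epsilon(\ell)$ reads $hh^{-1}h'=h'$. It is thus homotopic, and hence isotopic, relative to its ends to an arc $\ell'$ running once over $h'$. Since $P_2$ and $P_2'$ are regular neighborhoods of $Q_2\cup\ell$ and $Q_2\cup\ell'$, the claim follows.

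The curve $e$ runs once over $h'$. By (F1), each of the lists
\[
F_1\,F_2\,e\ \sim\ F_1\,e\,\tau_e(F_2)
\qquad\text{and}\qquad
F_1\,e\,F_2\ \sim\ F_1\,\tau_e^{-1}(F_2)\,e
\]
on $P'$ describes $W(P,F_1F_2)$, where $\sim$ denotes Hurwitz equivalence. Take the list in which $\tau_e^\epsilon(F_2)$ appears, and delete $e$. By (F2), $W(P,F_1F_2)$ results from attaching a Weinstein 2-handle to $W(P',F_1\,\tau_e^\epsilon(F_2))$. By the claim, the boundary open book of the latter is a plumbing of $(P_1,\psi_1)$ with a copy of $(P_2,\psi_2)$, so (F3) applies. The attaching knot is $e$, placed on a specified one of the two pages that separate these two monodromies. It does not depend on the factorizations $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Theorem~\ref{thm:wendl} and Lemma~\ref{lem:factor} give an integer $t$ and positive factorizations $F_i$ of $\psi_i$ with $W=W(P,F_1F_2)$. By Lemma~\ref{lem:handle}, $W$ results from attaching a Weinstein 2-handle to a Stein filling $W'$ of $M(P_1,\psi_1)\#M(P_2,\psi_2)$.

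It remains to split $W'$. This is a case of Eliashberg's theorem, but it also follows from what we have. The boundary of $W'$ is supported by the planar open book $(P_1\natural P_2,\psi_1\psi_2)$, whose monodromy fixes the arc separating the two summands. Apply Theorem~\ref{thm:wendl} and Lemma~\ref{lem:arc}, and exchange disjoint curves. We obtain
\[
W'=W(P_1\natural P_2,E_1E_2)=W(P_1,E_1)\natural W(P_2,E_2),
\]
where the curves of $E_i$ lie in $P_i$. Filling in the holes of the other summand shows that $\tau_{E_i}=\psi_i$.
\end{proof}

\subsection{Lens spaces}
We first recall how to turn a chain into a planar open book. Consider three moves on a contact manifold with a marked oriented Legendrian knot. The moves $S_+$ and $S_-$ stabilize the knot. The move $T$ performs Legendrian surgery on the knot and marks its Legendrian push-off.

After Legendrian surgery on a knot $K$, the push-off of $K$ is Legendrian isotopic, within the surgered neighborhood of $K$, to a standard meridian \cite{DG09}. The orientations agree, because the surgery kills the difference of the contact longitude and the positive meridian. Therefore $Y(K_1,\ldots,K_n)$ is obtained from $(S^3,U)$ by the word
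\begin{equation}\label{eq:word}
s_1T\,s_2T\cdots s_nT,
\end{equation}
read from left to right, where $s_k$ lists the stabilizations of $K_k$, the positive ones first. An initial segment of this word containing $k$ letters $T$ produces the contact manifold $Y(K_1,\ldots,K_k)$.

Suppose the marked knot is a homologically nontrivial curve $c$ on the page of an open book $(\Sigma,\phi)$. The moves can then be carried out on the open book \cite[Theorem 2.3 and Lemma 3.3]{Etn04}.
\begin{itemize}
\item For $T$, replace $\phi$ by $\phi\tau_c$ and keep $c$.
\item For $S_\pm$, choose any embedded path from $c$ to $\partial\Sigma$ whose interior misses $c$. Next to its endpoint drill a new hole $x$, in a collar of $\partial\Sigma$ missing all curves used so far, and replace $\phi$ by $\phi\tau_x$. This is a positive stabilization of the open book. Now push $c$ along the path and across $x$. The sign of the resulting stabilization of the knot is determined by the side on which the path leaves $c$. We call the two sides of $c$ \emph{positive} and \emph{negative} accordingly.
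\end{itemize}
In the second move the new hole ends up on the side of $c$ opposite to the sign of the move, and all old boundary components keep their sides. If $c$ was parallel to the boundary component at which the path ends, then it still is afterwards. The pair $(S^3,U)$ is represented by an annulus with one right-handed twist, with $c$ the core. Let $z$ be the boundary component on the positive side of the core and $o$ the one on the negative side. We regard $o$ as the outer boundary.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Put $m=j-i$. Cut the word \eqref{eq:word} just before its first letter $S_-$, and so write it as $uv$. Then $u$ is a word in $S_+$ and $T$ which contains $j-1$ letters $T$ and ends in $S_+T^m$, while
\[
v=S_-^{\,r}\,T\,s_{j+1}T\cdots s_nT\qquad\text{for some } r\ge1.
\]

\emph{The open book.} Carry out $u$, drilling every new hole next to $z$. The curve $c$ stays parallel to $z$ throughout. Call the resulting monodromy $\phi_1$, and let $x$ be the last hole drilled. Decompose the page as in \eqref{eq:page}, with all the new holes in $Q_1$, with $c\subset A$, and with $Q_2$ for the moment a disc. The inclusion of $P_1$ in the page is isotopic to a diffeomorphism, so we may take $\phi_1$ to be supported in $P_1$.

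Now carry out $v$ inside $A\cup Q_2$, drilling all new holes in $Q_2$. For each $S_-$, use a path to $o\cap Q_2$. The first letter of $v$ creates a hole $y$ on the positive side of $c$, and for each later $S_+$ use a path to $y$. Such paths exist within $A\cup Q_2$, because $c$ cuts this planar surface into two connected pieces. The new twists have product $\phi_2\in\Mod(P_2)$, and
\[
Y(K_1,\ldots,K_n)=M(P,\phi_1\phi_2).
\]
Apply Theorem~\ref{thm:split} to $W$. We must bound the integer $t$ and identify the two summands.

\emph{The range of $t$.} The mapping class group of a pair of pants is free abelian on the three boundary twists, and every nontrivial Dehn twist is one of these. So a product of right-handed twists has three nonnegative exponents. Fill in all holes of $P_1$ except $x$ and $z$, and all holes of $P_2$ except $y$ and $z$. The twists about the filled holes become trivial. The initial core curve and the curves of the $T$ moves made before $x$ was drilled enclose both $x$ and $z$. The curves of the $T$ moves in $v$ enclose both $y$ and $z$. Writing $o$ for the outer boundary of either pair of pants, we find that $\phi_1\tau_z^{-t}$ and $\tau_z^t\phi_2$ become
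\[
\tau_o^{\,i}\,\tau_x\,\tau_z^{\,m-t}
\qquad\text{and}\qquad
\tau_z^{\,t}\,\tau_y\,\tau_o^{\,n-j+1}.
\]
Both are products of right-handed twists, so $0\le t\le m$. Put $k=j-t$, so that $i\le k\le j$.

\emph{The first summand.} The open book $(P_1,\phi_1\tau_z^{-t})$ is produced by $u$ with its last $t$ letters removed. This is an initial segment of \eqref{eq:word} with $k-1$ letters $T$, so it supports $Y(K_1,\ldots,K_{k-1})$.

\emph{The second summand.} The open book $(P_2,\tau_z^t\phi_2)$ is produced by applying $v$ to an annulus with monodromy $\tau_z^t$ and marked core. If $t\ge1$, this amounts to applying $T^{t-1}v$ to $(S^3,U)$. In this case $i\le k<j$, so $K_{k+1},\ldots,K_{j-1}$ are unstabilized and $s_j=S_-^{\,r}$. Hence $T^{t-1}v=s_{k+1}T\cdots s_nT$.

If $t=0$, we start from an annulus with trivial monodromy. The letters $S_-^{\,r}T$ add $r$ holes, a twist about each of them, and a twist about the outer boundary, and they leave $c$ parallel to the outer boundary. The result is also the annular open book for $S^3$, positively stabilized $r$ times next to $z$, with $c$ the original core. So it represents $(S^3,U)$, and the rest of $v$ is again $s_{k+1}T\cdots s_nT$. In both cases $(P_2,\tau_z^t\phi_2)$ supports $Y(K_{k+1},\ldots,K_n)$.
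\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n\ge0$ that, for every chain, each exact filling $W$ of $Y(K_1,\ldots,K_n)$ results from attaching Weinstein 2-handles to an exact filling $X$ of a connected sum of universally tight lens spaces.

If the chain does not have stabilizations of both signs, take $X=W$. Otherwise Proposition~\ref{prop:step} presents $W$ as $W_1\natural W_2$ with one Weinstein 2-handle attached, where $W_1$ and $W_2$ fill the lens spaces of shorter chains. By induction, $W_1$ and $W_2$ are built by 2-handle attachments from fillings $X_1$ and $X_2$ of the required kind. The deformations involved carry attaching knots along by Gray stability. The feet of the 1-handle joining $W_1$ to $W_2$ can be moved off the 2-handles, so this 1-handle can be attached first. Thus $X=X_1\natural X_2$ works.

Finally, by Theorem~\ref{thm:wendl} and the planar open book above, a strong filling is deformation equivalent to a blow-up of an exact filling $W$. Up to deformation, the blow-ups may be performed in small balls in the interior of $X\subset W$. They turn $X$ into a strong filling of the same connected sum, to which the same Weinstein 2-handles are attached.
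\end{proof}

\begin{remark}
As an example, take the chain with smooth surgery coefficients $-4,-2,-4$, in which $K_1$ has two positive stabilizations and $K_3$ has two negative ones. Here $u=S_+^2T^2$ and $v=S_-^2T$, and $P_1,P_2$ are four-holed spheres. The values $t=0,1,2$ are the three ways of sharing $\tau_z^2$ between them, and they delete $K_3,K_2,K_1$ respectively. For $t=1$ each $\psi_i$ is the product of the four boundary twists, and both summands are the universally tight $L(4,1)$.
\end{remark}

\end{document}
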